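\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\sign}{\operatorname{sgn}}
\newcommand{\loc}{\mathrm{loc}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Curved commutators and a determinant identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $\BMO$ lower bound, due to Li, Martikainen and Oikari,
for commutators of Hilbert transforms along monomial curves in the plane.
It rests on an exact identity that comes from a single change of variables,
and it involves no error terms, absorption or case analysis.
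The same idea also gives the higher dimensional theorem of Li and Zeng.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns lower bounds for commutators $[b,T]f:=bTf-T(bf)$ when $T$ is a singular
integral along a curve. For a non-degenerate Calder\'on--Zygmund operator $T$,
the $L^p$ boundedness of $[b,T]$ is equivalent to $b\in\BMO$, see
Coifman--Rochberg--Weiss \cite{CRW}, Janson \cite{Jan} and Hyt\"onen \cite{Hyt}.
The proofs of necessity use a pair of cubes on whose product the kernel of $T$ is a non-vanishing function.

There is no such pair for the Hilbert transform along a curve,
$$
H_\gamma f(x):=\operatorname{p.v.}\int_{\R}f(x-\gamma(t))\frac{\ud t}{t},
$$
since its kernel is carried by a null set. We consider monomial curves
\begin{equation}\label{eq:curve}
\gamma(t)=
\begin{cases}
(\epsilon_1|t|^{\beta_1},\dots,\epsilon_n|t|^{\beta_n}), & t>0,\\
(\delta_1|t|^{\beta_1},\dots,\delta_n|t|^{\beta_n}), & t\le 0,
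\end{cases}
\end{equation}
where $0<\beta_1<\dots<\beta_n$ and $\epsilon,\delta\in\{-1,1\}^n$ are distinct. Until
Section \ref{sec:higher} we have $n=2$. Let $\mathcal R_\gamma$ be the family of axis-parallel
rectangles with side lengths $\ell^{\beta_1},\dots,\ell^{\beta_n}$ for some $\ell>0$, and put
$$
\|b\|_{\BMO_\gamma(\R^n)}:=\sup_{Q\in\mathcal R_\gamma}\frac1{|Q|}\int_Q|b-\langle b\rangle_Q|,
\qquad \langle b\rangle_Q:=\frac1{|Q|}\int_Q b.
$$

Bongers, Guo, Li and Wick \cite{BGLW}, building on Cladek and Ou \cite{ClOu}, showed that this
quantity dominates the $L^p$ norm of $[b,H_\gamma]$. Oikari \cite{Oik} proved the converse for the
parabola, by a method that applies to plane curves lying in adjacent quadrants.
The remaining case $\gamma(t)=(|t|^{\beta_1}\sign t,|t|^{\beta_2}\sign t)$ is the main theorem of
Li, Martikainen and Oikari \cite{LMO}, see also the preprint \cite{Oik2}.
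Recently Li and Zeng \cite{LZ} found a more elementary argument, which works in all dimensions.
We give a new proof of the planar result, for all choices of signs at once.

\begin{thm}\label{thm:main}
Let $\gamma$ be a monomial curve in $\R^2$, for instance
$\gamma(t)=(|t|^{\beta_1}\sign t,|t|^{\beta_2}\sign t)$ with $\beta_2>\beta_1>0$, and let $1<p<\infty$.
Every $b\in L^1_{\loc}(\R^2;\C)$ for which $[b,H_\gamma]$ is bounded on $L^p$ belongs to
$\BMO_\gamma(\R^2)$ and satisfies
$$
\|b\|_{\BMO_\gamma(\R^2)}\lesssim\|[b,H_\gamma]\|_{L^p\to L^p}.
$$
The implicit constant depends only on $\beta_1$ and $\beta_2$.
\end{thm}

The earlier proofs connect a rectangle $Q$ to a translate $P$ by moving along the curve, and they
are all approximate. In \cite{Oik,LMO} a function on $Q$ is factorized up to an error, following \cite{Hyt},
and making the error small takes a detailed study of how the curves cross the sets involved.
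The proof in \cite{LZ}, the simplest one known to us, joins the points of $Q$ and $P$ by chains of
arcs from the positive half of the curve. It changes variables to the parameters of the arcs, telescopes the
increments of $b$, and replaces the Jacobian, multiplied by the product of the parameters, with a constant.
For this it needs large auxiliary parameters and a quantitative fixed point argument that locates the chains.
The error is then absorbed in two separate cases, according to the size of a level set of $b$.

We keep the configuration of two rectangles and an intermediate set from \cite{Oik,LMO}, and
we share with \cite{LZ} the use of one half of the curve, the change of variables and the telescoping.
The new observation is that the Jacobian does not have to be approximated. If
$x=y-\gamma(s)$ and $z=y-\gamma(t)$ with $s,t>0$, then
$$
\ud x\ud z=\beta_1\beta_2\left|\det\begin{pmatrix}1&1&1\\ y_1&x_1&z_1\\ y_2&x_2&z_2\end{pmatrix}\right|
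\frac{\ud s}{s}\frac{\ud t}{t}\ud y .
$$
The measures $\ud s/s$ and $\ud t/t$ are those that define $H_\gamma$. The determinant has constant sign in
our configuration and is a polynomial in $x,y,z$, so it can be distributed among the test functions.
This gives an exact formula for $\int_Q|b-\langle b\rangle_P|$ in terms of the commutator.
The device of turning a singular kernel into a constant by polynomial factors goes back to
\cite{CRW}. For the Hilbert transform on the line it is just $(x-y)\cdot\frac1{x-y}=1$.

Sections \ref{sec:prelim} and \ref{sec:fact} contain the whole proof of Theorem \ref{thm:main}, which uses none of the results
quoted above. In Section \ref{sec:higher}, which is not needed for Theorem \ref{thm:main}, we obtain the theorem of
\cite{LZ} from the same observation. We do not treat the curves with non-vanishing torsion
that are also studied in \cite{LMO}.

\section{Preliminaries}\label{sec:prelim}

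We write $H=H_\gamma$ and $N=\|[b,H]\|_{L^p\to L^p}$. Functions defined on a subset are extended by zero.

\subsection*{Change of variables}
As in \cite{LMO}, the substitution $u=|t|^{\beta_1}\sign t$ replaces the exponents by $1$ and
$\beta:=\beta_2/\beta_1>1$. It changes $H$ only by the factor $\beta_1$ and does not change $\mathcal R_\gamma$.
After also reflecting the coordinates, if necessary, we may assume that
$$
\gamma(t)=(t,t^\beta)\quad\text{for }t>0,\qquad \gamma(t)\notin(0,\infty)^2\quad\text{for }t\le0.
$$

If $\Lambda x=a+(\ell x_1,\ell^\beta x_2)$ with $a\in\R^2$ and $\ell>0$, then $\Lambda(x-\gamma(t))=\Lambda x-\gamma(\ell t)$, and so
$$
[b\circ\Lambda,H](f\circ\Lambda)=([b,H]f)\circ\Lambda .
$$
Thus $b\circ\Lambda$ and $b$ have the same commutator norm. These maps act transitively on $\mathcal R_\gamma$,
so it is enough to bound the mean oscillation of $b$ on one fixed rectangle.

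\subsection*{Separated supports}
We only evaluate $H$ away from the support of the function to which it is applied, so principal values play no role.
Indeed, let $E$ and $E'$ be bounded measurable sets at positive distance from each other. If $y\in E'$ and
$y-\gamma(t)\in E$, then $|t|$ lies in a fixed compact subinterval of $(0,\infty)$. By Fubini's theorem, for
$F\in L^1(E)$ the integral $HF(y)$ converges absolutely for almost every $y\in E'$, and
\begin{equation}\label{eq:trivial}
\|HF\|_{L^q(E')}\lesssim_{E,E'}\|F\|_{L^q(E)},\qquad q\in\{1,\infty\}.
\end{equation}
The hypothesis on $b$ is used only through the following consequence of H\"older's inequality:
\begin{equation}\label{eq:hyp}
\|[b,H]f\|_{L^1(E')}\lesssim_{E,E'}N\|f\|_{\infty},\qquad f\in L^\infty(E).
\end{equation}

\subsection*{The two squares}
Let
$$
Q:=(0,1)^2,\qquad P:=Q-(2,5^\beta+1),\qquad W:=Q+\gamma([2,L]),
$$
where $L:=(5^\beta+2)^{1/(\beta-1)}$. These sets are bounded, $W\subset(2,\infty)^2$ and
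$Q\cup P\subset(-\infty,1)^2$. In particular, \eqref{eq:trivial} and \eqref{eq:hyp} apply to $E=Q\cup P$ and $E'=W$.
Moreover, $y\in W$ and $y-\gamma(t)\in Q\cup P$ force $\gamma(t)\in(0,\infty)^2$, that is, $t>0$.

\begin{lem}\label{lem:geom}
For $x\in Q$ and $z\in P$, the equation $x+\gamma(s)=z+\gamma(t)$ has exactly one solution with $s,t>0$.
This solution satisfies $s<t$ and $x+\gamma(s)\in W$.
\end{lem}

\begin{proof}
Put $u=x-z\in(1,3)\times(5^\beta,5^\beta+2)$. The equation says that $t=s+u_1$ and
$$
\psi(s):=(s+u_1)^\beta-s^\beta=u_2 .
$$
The function $\psi$ is continuous and strictly increasing on $(0,\infty)$, with
$\psi(2)<5^\beta<u_2$ and $\psi(L)\ge\beta u_1L^{\beta-1}>u_2$.
So there is exactly one solution $s>0$, and it lies in $(2,L)$.
\end{proof}

\section{Exact weak factorization}\label{sec:fact}

Let $e(x)$ be the column vector with entries $1,x_1,x_2$. The operators $H$ and $[b,H]$ act on
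vector-valued functions componentwise.

\begin{prop}\label{prop:id}
For all $F\in L^1(Q)$ and $G\in L^1(P)$ we have
$$
\int F\int G=\beta\int_W\det\big(e,\,H(eF),\,H(eG)\big).
$$
\end{prop}

\begin{proof}
For $y\in\R^2$ and $s,t>0$ write $x=y-\gamma(s)$ and $z=y-\gamma(t)$. Subtracting the first column from the other two gives
$$
\det\big(e(y),e(x),e(z)\big)=\det\big(\gamma(s),\gamma(t)\big)=st\,(t^{\beta-1}-s^{\beta-1}).
$$
On $W$ only positive parameters contribute to $H(eF)$ and $H(eG)$. By the multilinearity of the determinant,
the right-hand side of the claimed identity is therefore
\begin{equation}\label{eq:triple}
\int_W\int_0^\infty\!\!\int_0^\infty F(x)G(z)\,\beta(t^{\beta-1}-s^{\beta-1})\ud s\ud t\ud y .
\end{equation}
Let $\Omega$ be the open set of those $(y,s,t)\in\R^2\times(0,\infty)^2$ for which $(x,z)\in Q\times P$.
By Lemma \ref{lem:geom}, the map $(y,s,t)\mapsto(x,z)$ is a bijection of $\Omega$ onto $Q\times P$, and
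on $\Omega$ we have $y\in W$ and $s<t$. The absolute value of its Jacobian is
$$
|\det(\gamma'(s),\gamma'(t))|=\beta(t^{\beta-1}-s^{\beta-1})>0 .
$$
Hence \eqref{eq:triple} converges absolutely and equals $\int_P\int_QF(x)G(z)\ud x\ud z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g=1_P$, and choose $f$ with $|f|\le1_Q$ and $(b-\langle b\rangle_P)f=|b-\langle b\rangle_P|$ on $Q$.
Since $|P|=1$, Proposition \ref{prop:id} applied to the pairs $(bf,g)$ and $(f,bg)$ gives
\begin{align*}
\int_Q|b-\langle b\rangle_P|&=\int bf\int g-\int f\int bg\\
&=\beta\int_W\Big[\det\big(e,H(bef),H(eg)\big)-\det\big(e,H(ef),H(beg)\big)\Big].
\end{align*}
Substitute $H(bef)=bH(ef)-[b,H](ef)$, and likewise for $g$. The two terms
$b\det(e,H(ef),H(eg))$ cancel, and the last integral, with its factor $\beta$, becomes
\begin{equation}\label{eq:final}
\beta\int_W\Big[\det\big(e,H(ef),[b,H](eg)\big)-\det\big(e,[b,H](ef),H(eg)\big)\Big].
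\end{equation}
We have $|ef|+|eg|\lesssim1$. On $W$ the columns $e$, $H(ef)$ and $H(eg)$ are thus bounded by a constant
depending only on $\beta$, by \eqref{eq:trivial}. The columns $[b,H](ef)$ and $[b,H](eg)$ have $L^1(W)$ norm
$\lesssim N$, by \eqref{eq:hyp}. Therefore
$$
\int_Q|b-\langle b\rangle_Q|\le2\int_Q|b-\langle b\rangle_P|\lesssim N,
$$
and the theorem follows by translation and dilation.
\end{proof}

\begin{rem}
The equality of $\int bf\int g-\int f\int bg$ and \eqref{eq:final} holds for all $b\in L^1_{\loc}$,
$f\in L^\infty(Q)$ and $g\in L^\infty(P)$. Take $g=1_P$, expand the determinants along the commutator columns and let $b$ vary.
This shows that any $f\in L^\infty(Q)$ with $\int f=0$ and $|f|\le1$ can be written, with no remainder, as
$$
f=\sum_{i=1}^6\big(\psi_iH\varphi_i-\varphi_iH^*\psi_i\big),\qquad
|\varphi_i|\lesssim1_{Q\cup P},\quad|\psi_i|\lesssim1_W .
$$
This explains the title of the section. It also suffices to know the commutator bound on $C_c^\infty$.
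In that case fix $g\in C_c^\infty(P)$ with $\int g=1$, use $\int bg$ in place of $\langle b\rangle_P$,
and take the supremum over $f\in C_c^\infty(Q)$ with $|f|\le1$.
\end{rem}

\section{Curves in higher dimensions}\label{sec:higher}

In $\R^n$ one needs $n$ steps along the curve to fill an open set, a standard fact in the study of
averages over curves (see e.g.\ \cite{Chr}). The determinant now shows that a local averaging
operator is a polynomial in $H$ and multiplication operators. The Leibniz rule for commutators,
used for products of Riesz transforms already in \cite{CRW}, then finishes the proof.

\begin{thm}[Li--Zeng \cite{LZ}]
Let $n\ge2$, let $\gamma$ be as in \eqref{eq:curve} and let $1<p<\infty$. If $b\in L^1_{\loc}(\R^n;\C)$ and
$[b,H_\gamma]$ is bounded on $L^p$, then
$\|b\|_{\BMO_\gamma(\R^n)}\lesssim\|[b,H_\gamma]\|_{L^p\to L^p}$.
\end{thm}

\begin{proof}
The estimates \eqref{eq:trivial} and \eqref{eq:hyp} hold in $\R^n$ for the same reasons as before. So does the invariance
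under the maps $x\mapsto a+(\ell^{\beta_j}x_j)_j$. It is again enough to treat one $Q\in\mathcal R_\gamma$, which we are free to choose.

For $t\in(0,\infty)^n$ let $\Phi(t)=\gamma(t_1)+\dots+\gamma(t_n)$ and $D(t)=\det(\gamma(t_1),\dots,\gamma(t_n))$.
Since $s\gamma_j'(s)=\beta_j\gamma_j(s)$, we have
\begin{equation}\label{eq:jac}
\det\Phi'(t)=B\,\frac{D(t)}{t_1\cdots t_n},\qquad B:=\beta_1\cdots\beta_n .
\end{equation}
The functions $s^{\beta_j}$ are linearly independent, so $D(\tau)\ne0$ for some $\tau$. After permuting
its entries, $D(\tau)>0$. By the inverse function theorem there are open intervals $I_k\ni\tau_k$, relatively compact in $(0,\infty)$,
such that on $U=I_1\times\dots\times I_n$ we have $D>0$ and $\Phi$ is a diffeomorphism onto an open set.

The map $\gamma$ is continuous, proper and, as $\epsilon\ne\delta$, injective. Hence there is $r>0$ with
$|\gamma(s)-\gamma(\tau_k)|\ge3r$ for all $k$ and all $s\in\R\setminus I_k$. For $0\le k\le n$ let $W_k$ be the open ball with radius $r$ and centre
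$-\sum_{i\le k}\gamma(\tau_i)$. Consecutive balls are at positive distance, and $x\in W_{k-1}$ and
$x-\gamma(s)\in W_k$ force $s\in I_k$. Choose $Q\in\mathcal R_\gamma$ centred at the origin and put
$P=Q-\Phi(\tau)$. If $Q$ is small enough, then by the continuity of $\Phi^{-1}$, for all $x\in Q$ and $z\in P$
we have $x-z=\Phi(t)$ for a unique $t\in U$, and
\begin{equation}\label{eq:chain}
x-\sum_{i\le k}\gamma(t_i)\in W_k,\qquad 0\le k\le n .
\end{equation}

Write $x_j$ for multiplication by the $j$th coordinate, and let $A_{k,j}:=1_{W_{k-1}}[x_j,H]1_{W_k}$ for $1\le j,k\le n$. Explicitly,
$$
A_{k,j}F(x)=1_{W_{k-1}}(x)\int_{I_k}(1_{W_k}F)(x-\gamma(s))\,\gamma_j(s)\frac{\ud s}{s}.
$$
These operators are bounded on $L^1$ and on $L^\infty$. Multiplication operators commute with each other, so
$[b,A_{k,j}]=1_{W_{k-1}}[x_j,[b,H]]1_{W_k}$. By \eqref{eq:hyp}, this maps $L^\infty$ to $L^1$ with norm $\lesssim N$. Define
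$$
K:=\sum_{\sigma\in S_n}\sign(\sigma)\,A_{1,\sigma(1)}\cdots A_{n,\sigma(n)} .
$$
Let $G\in L^1(P)$. When we write out $KG(x)$ for $x\in Q$, all the cutoffs equal $1$ wherever $G(x-\Phi(t))\neq0$, by \eqref{eq:chain}.
Thus \eqref{eq:jac} gives
$$
KG(x)=\int_UG(x-\Phi(t))\frac{D(t)}{t_1\cdots t_n}\ud t=\frac1B\int G\qquad\text{for almost every }x\in Q.
$$
In particular, $[b,K]1_P=B^{-1}|P|(b-\langle b\rangle_P)$ on $Q$. On the other hand, the Leibniz rule
$$
[b,A_1\cdots A_n]=\sum_{k=1}^nA_1\cdots A_{k-1}[b,A_k]A_{k+1}\cdots A_n,\qquad A_k=A_{k,\sigma(k)},
$$
shows that $\|[b,K]1_P\|_{L^1}\lesssim N$. Here we use the $L^\infty$ bounds for the factors to the right of $[b,A_k]$ and the $L^1$ bounds for those to its left.
As $Q$ depends only on $\gamma$, we conclude that
$$
\frac1{|Q|}\int_Q|b-\langle b\rangle_Q|\le\frac2{|Q|}\int_Q|b-\langle b\rangle_P|\lesssim N. \qedhere
$$
\end{proof}

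\end{document}
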